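\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightsquigarrow}

\title{A short proof of the Bernstein--von Mises theorems\\ for Bayesian causal inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray and van der Vaart proved two semiparametric Bernstein--von Mises theorems for the mean of a binary
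outcome that is missing at random: one for general priors, and one for priors that involve an estimate of the
propensity score. We give a short common proof of both. We show that the score is asymptotically normal under
the posterior distribution, and pass from the score to the mean response by Slutsky's lemma. The remainder
terms are controlled by computing a mean and a variance under a resampling scheme that preserves the law of the
data. No empirical process inequalities and no exponential moments of the Dirichlet process are needed.
One condition of the second theorem is weakened along the way.
\end{abstract}

\section{Introduction}
In an observational study the treated individuals are usually not representative of the population, and an
estimate of the effect of treatment has to be adjusted for covariates. A Bayesian can do this by putting
nonparametric priors on the regression function and the covariate distribution, and reporting the posterior
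distribution of the average outcome. Whether the resulting credible intervals are confidence intervals depends on
the prior, and in general the answer can be negative \cite{RobinsRitov}. A positive answer takes the form
of a semiparametric Bernstein--von Mises (BvM) theorem.

One arm of such a study is described by a missing data model. A binary outcome $Y$ is recorded only when an
indicator $R$ equals one, the two are conditionally independent given an observed covariate $Z$, and the target
is $\E Y$. For this model, with a Dirichlet process prior on the law of $Z$, Ray and van der Vaart \cite{RV}
obtained two main theorems. The first applies to any prior on the remaining parameters that is insensitive to a
small shift in the least favourable direction. The second dispenses with this requirement by adding to the prior
a random multiple of an estimate of that direction.

The proofs in \cite{RV} follow the method of \cite{RR,CR} (see also \cite{Castillo}), which is to compute the
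posterior Laplace transform of the functional of interest. The remainder terms then appear in an exponent, and are
bounded uniformly over a set that carries most of the posterior mass. This takes three substantial
tools: a uniform limit theorem for Laplace transforms of the Dirichlet process, proved in the separate paper
\cite{RVDP}; an inequality for empirical processes indexed by products; and a preservation theorem for sequences of
Glivenko--Cantelli classes.

Later work has widened the scope of these results. Breunig, Liu and Yu \cite{BLY} refine the argument for the second
theorem and identify the bias that remains when its empirical process condition is relaxed. Posterior
distributions that are corrected after sampling are studied there and in \cite{Yiu,BLYBart}. Closest to our
approach in method is the recent paper of Rosa \cite{Rosa}, who compares the functional with a score and applies
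Stein's method, obtaining bounds in terms of posterior averages of the remainders. His results concern priors with
a smooth density on a manifold of finite, possibly growing, dimension, and so do not include the arbitrary priors or
the Dirichlet process of \cite{RV}.

In this paper we prove both main theorems of \cite{RV} without any of the three tools. There are two ideas.
The first is to take the Laplace transform of the \emph{score} instead of the functional. The only remainder in
the exponent is then a bounded second derivative. Everything else, including the Dirichlet process, is handled
afterwards by Slutsky's lemma, for which it suffices that the remainders are small in probability at a single
draw from the posterior. The second idea provides this smallness. We replace a random part of the sample by fresh
observations, in such a way that the new sample has the same law as the old one. The empirical process of the new
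sample is small at the posterior draw, and hence so are its conditional mean and variance. These two numbers
control exactly the two remainders that we need.

Section~\ref{sec:model} describes the model. The theorems and the reduction to the score are stated in
Section~\ref{sec:results}, and the argument is compared with earlier ones in Section~\ref{sec:discussion}.
Section~\ref{sec:proofs} contains the proofs, which use two lemmas established in Section~\ref{sec:technical}.
Beyond elementary probability, we rely only on Lindeberg's central limit theorem and the continuity theorem for
moment generating functions.

\subsection{Notation}
We write $Pg=\int g\,dP$ and $\Psi(x)=1/(1+e^{-x})$. The empirical measures of the observations and of the
covariates are $\P_n$ and $\F_n$, their true laws are $P_0$ and $F_0$, and $\G_n=\sqrt n(\P_n-P_0)$.
The norm of $L^2(F_0)$ is $\|\cdot\|_2$. Functions of $z$ are also viewed as functions of $x=(z,r,ry)$.
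Random functions are taken to be jointly measurable, and are held fixed when $P_0$, $\P_n$ or $\G_n$ is applied.
Convergence to zero of a supremum is meant in outer probability: it is bounded by a measurable function of
the sample that tends to zero in probability. Finally, $d_{BL}(P,Q)$ is the supremum of $|Pg-Qg|$ over all
$1$-Lipschitz functions $g:\R\to[-1,1]$.

\section{Model details}\label{sec:model}
The sample $X^{(n)}=(X_1,\dots,X_n)$ consists of independent copies of $X=(Z,R,RY)$. The covariate $Z$ has law $F$ on
some measurable space, and given $Z$ the variables $R$ and $Y$ are independent Bernoulli variables with means
$1/a(Z)$ and $b(Z)$. We use the parametrization $\eta=(\eta^a,\eta^b)$, where $1/a=\Psi(\eta^a)$ and
$b=\Psi(\eta^b)$. The log-likelihood given the covariates is a sum
$\ell_n(\eta)=\ell_n^a(\eta^a)+\ell_n^b(\eta^b)$, of which we need only the second term,
\begin{equation}\label{eq:lik}
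\ell_n^b(\eta^b)=n\P_n\bigl[ry\,\eta^b-r\log(1+e^{\eta^b})\bigr].
\end{equation}
The mean response is $\chi=\E Y=Fb$. True values carry the subscript $0$. Of the boundedness conditions
imposed throughout \cite{RV}, we use only the following.

\begin{assumption}
The true inverse propensity score $a_0\ge1$ is bounded.
\end{assumption}

\subsection{Efficiency and the least favourable direction}
An estimator sequence $\widehat\chi_n$ is asymptotically efficient in this model if
\begin{equation}\label{eq:efficient}
\widehat\chi_n=\P_n\bigl[ra_0(y-b_0)+b_0\bigr]+o_{P_0}(n^{-1/2});
\end{equation}
see \cite[Chapter 25]{vdV} or \cite[Section 2.1]{RV}. The limiting variance of $\sqrt n(\widehat\chi_n-\chi_0)$
is then $v_b+v_f$, where
$$v_b=F_0\bigl[a_0b_0(1-b_0)\bigr],\qquad v_f=F_0(b_0-\chi_0)^2.$$
The two terms are due to not knowing $b$ and not knowing $F$. The first is the Fisher information for perturbing
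$\eta^b$ by multiples of $a_0$, which is the least favourable direction for this parameter.

\section{Results}\label{sec:results}
It is convenient to let one probability space carry both the data and a draw of the parameters from the posterior
distribution. The symbols $\Pr$, $\E$, $o_P$ and $O_P$ refer to this joint law, and $\E_n$ is the conditional
expectation given the data $D_n$. Here $D_n$ is the sample $X^{(n)}$, together with the preliminary estimator
in Section~\ref{sec:propensity}. Thus the posterior probability of a sequence of events tends to one in probability
if and only if their joint probability tends to one.

We write $T_n\mid D_n\weak N(0,v)$ if the $d_{BL}$-distance between the conditional law $\mL(T_n\mid D_n)$ and
$N(0,v)$ tends to zero in probability. Adding an $o_P(1)$ term to $T_n$ does not affect this property, since
\begin{equation}\label{eq:slutsky}
\E\, d_{BL}\bigl(\mL(T_n\mid D_n),\mL(T_n'\mid D_n)\bigr)\le \E\bigl[|T_n-T_n'|\wedge2\bigr].
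\end{equation}

\begin{definition}
The semiparametric BvM theorem holds if
$\sqrt n(\chi-\widehat\chi_n)\mid D_n\weak N(0,v_b+v_f)$ for every $\widehat\chi_n$ as in \eqref{eq:efficient}.
\end{definition}

\subsection{The posterior under a Dirichlet process prior}
Let $\eta$ have a prior $\Pi$, which may depend on $n$, and independently let $F$ have the Dirichlet process
prior $DP(\nu)$ with a finite base measure $\nu$. By conjugacy \cite{Ferguson}, the parameters are independent under
the posterior distribution, with
$$d\Pi(\eta\mid D_n)\propto e^{\ell_n(\eta)}\,d\Pi(\eta),\qquad F\mid D_n\sim DP(\nu+n\F_n).$$
We include the case $\nu=0$, which is the Bayesian bootstrap \cite{Rubin}. We realize the posterior draw of $F$ as
\begin{equation}\label{eq:DP}
F=\frac1{\Gamma_n}\Bigl(\gamma G+\sum_{i=1}^nE_i\delta_{Z_i}\Bigr),\qquad \Gamma_n=\gamma+\sum_{i=1}^nE_i.
\end{equation}
Here $G\sim DP(\nu)$, the variable $\gamma$ is standard gamma with shape equal to the total mass of $\nu$, and the
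$E_i$ are standard exponential. They are independent of each other, of the data and of the draw of $\eta$, and the
terms with $\gamma$ are absent if $\nu=0$. This gives the right law, because the measure in parentheses assigns
independent gamma masses with shapes $(\nu+n\F_n)(A_j)$ to the cells $A_j$ of any finite partition.

\subsection{General priors on $(a,b)$}
For $t\in\R$ put $\eta_t=(\eta^a,\eta^b-ta_0/\sqrt n)$. The first result is Theorem~1 of \cite{RV}.
The components $\eta^a$ and $\eta^b$ may be dependent under the prior.

\begin{theorem}[Ray and van der Vaart]\label{thm:general}
Let $\Pi$ be any prior on $\eta$, and give $F$ an independent Dirichlet process prior. The semiparametric BvM
theorem holds if, for some measurable sets $\mH_n$,
\begin{align}
\Pi(\eta\in\mH_n\mid D_n)&\to^{P_0}1,\label{eq:mass}\\
\sup_{\eta\in\mH_n}\|\Psi(\eta^b)-b_0\|_2&\to0,\label{eq:cons}\\
\sup_{\eta\in\mH_n}\bigl|\G_n[\Psi(\eta^b)-b_0]\bigr|&\to^{P_0}0,\label{eq:equi}
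\end{align}
and, for all $t\in\R$,
\begin{equation}\label{eq:shift}
I_n(t):=\frac{\int_{\mH_n}e^{\ell_n(\eta_t)}\,d\Pi(\eta)}{\int_{\mH_n}e^{\ell_n(\eta)}\,d\Pi(\eta)}\to^{P_0}1.
\end{equation}
\end{theorem}

\subsection{Priors that depend on the propensity score}\label{sec:propensity}
Let $\hat a_n$ be estimators, independent of $X^{(n)}$, such that for some $\rho_n\to0$,
\begin{equation}\label{eq:ahat}
\|\hat a_n\|_\infty=O_P(1),\qquad \|\hat a_n-a_0\|_2=O_P(\rho_n).
\end{equation}
Given $\hat a_n$, define a prior on $b=\Psi(\eta^b)$ by
\begin{equation}\label{eq:prior}
\eta^b=W+\lambda\hat a_n,
\end{equation}
where $W$ is a stochastic process and $\lambda\sim N(0,\sigma_n^2)$ is independent of $W$. An independent prior
on $a$ has no effect on the posterior distribution of $\chi$, and can be ignored.

\begin{theorem}\label{thm:propensity}
Let $b$ have the prior \eqref{eq:prior}, with $\hat a_n$ as above, and give $F$ an independent Dirichlet process
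prior. Suppose that, for some measurable sets $\mH_n^b$ and numbers $u_n,\eps_n\to0$,
\begin{align}
\Pi\bigl(|\lambda|\le u_n\sigma_n^2\sqrt n\mid D_n\bigr)&\to^{P_0}1,\label{eq:lambda}\\
\Pi\bigl(W+\lambda\hat a_n\in\mH_n^b\mid D_n\bigr)&\to^{P_0}1,\label{eq:mass2}\\
\sup_{\eta^b\in\mH_n^b}\|\Psi(\eta^b)-b_0\|_2&\le\eps_n,\label{eq:cons2}\\
\sup_{\eta^b\in\mH_n^b}\bigl|\G_n[\Psi(\eta^b)-b_0]\bigr|&\to^{P_0}0.\label{eq:equi2}
\end{align}
Then the semiparametric BvM theorem holds, provided that $n\sigma_n^2\to\infty$ and $\sqrt n\rho_n\eps_n\to0$.
\end{theorem}

This contains Theorem~2 of \cite{RV}. There \eqref{eq:mass2} is required with $\lambda+t/\sqrt n$ in place of
$\lambda$ for every $t\in\R$, whereas we need only $t=0$.

\subsection{Reduction to the score}
To treat the two theorems together, we set $\hat a_n=a_0$ in the case of Theorem~\ref{thm:general}.
The normalized score in the direction $-\hat a_n$, evaluated at the posterior draw, is
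$$S_n=\sqrt n\,\P_n\bigl[r\hat a_n(b-y)\bigr].$$
For $t\ne0$ we define $J_n(t)$ by the equation
\begin{equation}\label{eq:taylor}
\ell_n^b\bigl(\eta^b-t\hat a_n/\sqrt n\bigr)-\ell_n^b(\eta^b)=tS_n-\tfrac12t^2J_n(t).
\end{equation}

\begin{proposition}\label{prop:score}
Under the conditions of either theorem:
\begin{itemize}
\item[(i)] $0\le J_n(t)\le\P_n\hat a_n^2=O_P(1)$ and $J_n(t)=v_b+o_P(1)$, for every $t\neq0$;
\item[(ii)] if $S_n\mid D_n\weak N(0,v_b)$, then the semiparametric BvM theorem holds.
\end{itemize}
\end{proposition}

Given (i), the normality required in (ii) follows once the exponential of \eqref{eq:taylor} has posterior mean
close to one (Lemma~\ref{lem:laplace}). In Theorem~\ref{thm:general} this is, after restriction to $\mH_n$,
the hypothesis \eqref{eq:shift}. In Theorem~\ref{thm:propensity} the mean is exactly one when the prior density of
$\lambda$ is included with the likelihood.

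\section{Discussion}\label{sec:discussion}
The difficulty in both theorems is that \eqref{eq:equi} and \eqref{eq:equi2} concern only $h=b-b_0$, while
the proof involves $h^2$ and the product of $h$ with $r\hat a_n$. In \cite{RV} this gap is closed by Lemmas~9--11
of the supplement. These rest on symmetrization, the contraction principle, the Hoffmann-J{\o}rgensen, multiplier and
Sudakov inequalities, and separable modifications of function classes. Lemma~\ref{lem:resample} below takes the
place of all three lemmas, and its proof involves only moments of sums of bounded real variables. The resampling rule
is a familiar way to build a Markov kernel with a given invariant law, and the comparison with an independent copy is
classical, but we are not aware of their earlier use for this purpose.

Two further steps disappear. As the Dirichlet process stays out of the exponent, we need for it only a variance and
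a central limit theorem for the single function $b_0$, instead of the main result of \cite{RVDP}. And as the score
is taken in the direction $\hat a_n$ from the start, there is no need to compare the likelihoods along $\hat a_n$
and $a_0$, as in Lemma~3 of \cite{RV} and its refinement in \cite{BLY}.

Several ingredients are taken from earlier work. Obtaining a Laplace transform from a shift of the parameter is the
method of \cite{RR,CR}, and the subsequence argument that ends the proof of Lemma~\ref{lem:laplace} is used in
\cite{CR,RV}. The treatment of the Dirichlet posterior through exponential weights is standard \cite{Lo,RVDP}.
The middle term in the decomposition \eqref{eq:decomp}, with $\hat a_n=a_0$, is the scaled bias term of \cite{BLY}.
The substitution in $\lambda$ is the device of \cite{RV}. We apply it on the whole real line rather than on a
localizing set, which is why shifted sets are absent from \eqref{eq:mass2}. The resulting identity
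\eqref{eq:exact} is a finite-shift counterpart of the integration by parts in \cite{Rosa}.

We have not changed the verification of the conditions for particular Gaussian process priors, for which we refer to
\cite{RV}. Nor does the argument address the question, raised there, of whether the smoothness of $b_0$ needed for
that verification can be reduced.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:score}: reduction to the score}

\begin{proof}
Put $h=b-b_0$, where $b$ is the posterior draw. Under either set of conditions, $\|h\|_2$, $\|\hat a_n-a_0\|_2$ and
$\sqrt n\|\hat a_n-a_0\|_2\|h\|_2$ are all $o_P(1)$. Lemma~\ref{lem:resample}, applied to the classes of functions in
\eqref{eq:equi} or \eqref{eq:equi2}, gives
\begin{equation}\label{eq:two}
\P_nh^2=o_P(1),\qquad \G_n\bigl[(1-r\hat a_n)h\bigr]=o_P(1).
\end{equation}

(i) By \eqref{eq:lik} and Taylor's theorem in $t$, there is a $\theta\in(0,1)$ with
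$$J_n(t)=\P_n\bigl[r\hat a_n^2\,\Psi'\bigl(\eta^b-\theta t\hat a_n/\sqrt n\bigr)\bigr].$$
The bounds on $J_n(t)$ follow, as $0\le\Psi'\le1$. Since $\Psi'=\Psi(1-\Psi)$, and both $\Psi$ and the map
$p\mapsto p(1-p)$ on $[0,1]$ are $1$-Lipschitz,
$$\bigl|J_n(t)-\P_n[ra_0^2b_0(1-b_0)]\bigr|
\le\|\hat a_n\|_\infty^2\Bigl(\P_n|h|+\frac{|t|\,\|\hat a_n\|_\infty}{\sqrt n}\Bigr)+\P_n|\hat a_n^2-a_0^2|.$$
The first term on the right is $o_P(1)$ by \eqref{eq:two}. So is the second, since its mean given $\hat a_n$ is at
most $\|\hat a_n+a_0\|_\infty\|\hat a_n-a_0\|_2$. Finally $\P_n[ra_0^2b_0(1-b_0)]\to v_b$ by the law of large numbers.

(ii) We split $\chi-\widehat\chi_n$ into $\F_nb-\widehat\chi_n$ and $(F-\F_n)b$. By \eqref{eq:slutsky} we may take
the remainder in \eqref{eq:efficient} to be zero, and then, identically,
\begin{equation}\label{eq:decomp}
\sqrt n(\F_nb-\widehat\chi_n)
=S_n+\sqrt n\,\P_n\bigl[(1-r\hat a_n)h\bigr]+\sqrt n\,\P_n\bigl[r(\hat a_n-a_0)(y-b_0)\bigr].
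\end{equation}
The middle term is $o_P(1)$ by \eqref{eq:two}, because
$$\bigl|P_0[(1-r\hat a_n)h]\bigr|=\bigl|F_0[(a_0-\hat a_n)h/a_0]\bigr|\le\|\hat a_n-a_0\|_2\|h\|_2=o_P(n^{-1/2}).$$
Given $\hat a_n$, the last term has mean zero and variance at most $\|\hat a_n-a_0\|_2^2$. Hence \eqref{eq:decomp}
equals $S_n+o_P(1)$.

For the second part put $\bar b=b-\F_nb$ and $g=b_0-\chi_0$. By \eqref{eq:DP} and because $\F_n\bar b=0$,
$$\frac{\Gamma_n}n\,\sqrt n(F-\F_n)b=\frac{\gamma\,G\bar b}{\sqrt n}+\frac1{\sqrt n}\sum_{i=1}^n(E_i-1)\bar b(Z_i).$$
The first term on the right is bounded in absolute value by $\gamma/\sqrt n$. The second differs from
$$B_n=\frac1{\sqrt n}\sum_{i=1}^n(E_i-1)g(Z_i)$$
by a variable whose second moment given $(D_n,b)$ is $\F_n(\bar b-g)^2\le\F_nh^2+(\F_ng)^2=o_P(1)$, where we use
$\bar b-g=(h-\F_nh)-\F_ng$ and \eqref{eq:two}. As $\Gamma_n/n\to1$ in probability and $\E B_n^2=v_f$, we conclude that
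$$\sqrt n(\chi-\widehat\chi_n)=S_n+B_n+o_P(1).$$
The function $g$ is bounded and $\F_ng^2\to v_f$ almost surely, so $B_n\mid D_n\weak N(0,v_f)$ by Lindeberg's
theorem. Given $D_n$ the variables $S_n$ and $B_n$ are independent. Since convolution with a probability measure does
not increase $d_{BL}$, it follows that $S_n+B_n\mid D_n\weak N(0,v_b+v_f)$. Now apply \eqref{eq:slutsky}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}: general priors}

\begin{proof}
Let $1_n$ be the indicator of the event $\{\eta\in\mH_n\}$, whose probability tends to one by \eqref{eq:mass}.
As $\eta_t$ and $\eta$ have the same first component, \eqref{eq:taylor} is equal to $\ell_n(\eta_t)-\ell_n(\eta)$.
Therefore, by Bayes's formula and \eqref{eq:shift},
$$\E_n\exp\bigl(t\,1_nS_n-\tfrac12t^2\,1_nJ_n(t)\bigr)
=I_n(t)\,\Pi(\mH_n\mid D_n)+\Pi(\mH_n^c\mid D_n)=1+o_P(1).$$
Proposition~\ref{prop:score}(i) and Lemma~\ref{lem:laplace} give $1_nS_n\mid D_n\weak N(0,v_b)$. The indicator can be
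dropped by \eqref{eq:slutsky}, and Proposition~\ref{prop:score}(ii) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:propensity}: priors that depend on the propensity score}

\begin{proof}
Relative to the product of the prior of $W$ and Lebesgue measure, the posterior density of $(W,\lambda)$ is
proportional to the positive function
$$L(w,\lambda)=\exp\bigl(\ell_n^b(w+\lambda\hat a_n)-\lambda^2/(2\sigma_n^2)\bigr).$$
Lebesgue measure is translation invariant, so $\E_n[L(W,\lambda-t/\sqrt n)/L(W,\lambda)]=1$. By \eqref{eq:taylor}
this reads
\begin{equation}\label{eq:exact}
\E_n\exp\Bigl[t\Bigl(S_n+\frac{\lambda}{\sqrt n\sigma_n^2}\Bigr)-\frac{t^2}2\Bigl(J_n(t)+\frac1{n\sigma_n^2}\Bigr)\Bigr]=1.
\end{equation}
Since $n\sigma_n^2\to\infty$, Proposition~\ref{prop:score}(i) and Lemma~\ref{lem:laplace} give
$S_n+\lambda/(\sqrt n\sigma_n^2)\mid D_n\weak N(0,v_b)$. The second summand is $o_P(1)$ by \eqref{eq:lambda} and can
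be dropped by \eqref{eq:slutsky}. We conclude by Proposition~\ref{prop:score}(ii).
\end{proof}

\section{Technical results}\label{sec:technical}
The first lemma holds for an i.i.d.\ sample from any law $P_0$ on any measurable space. The function $h_n$ may depend
on the sample and on $\varphi_n$ in an arbitrary way.

\begin{lemma}[Resampling]\label{lem:resample}
Let $\mG_n$ be classes of measurable functions with $\sup_{g\in\mG_n}|\G_ng|\to^{P_0}0$. Let $h_n$ be random functions
with $|h_n|\le1$ and $P_0|h_n|=o_P(1)$ that belong to $\mG_n$ on events of probability tending to one. Let $\varphi_n$
be random functions, independent of $X^{(n)}$, with $\|\varphi_n\|_\infty=O_P(1)$. Then
$$\P_nh_n^2=o_P(1),\qquad \G_n[\varphi_nh_n]=o_P(1).$$
\end{lemma}

\begin{proof}
We drop the index $n$ from $h_n$ and $\varphi_n$. After truncating $\varphi$ at a large constant and rescaling, we may
assume that $|\varphi|\le1$. Define a function $q$, a probability measure $Q$ and a number $c$ by
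$$q=\tfrac12+\tfrac14\varphi,\qquad dQ=\frac{q\,dP_0}{P_0q},\qquad c=Qh.$$
Then $\frac14\le q\le\frac34$, and so $|c|\le3P_0|h|=o_P(1)$.

Given $\Xi=(X^{(n)},h,q)$, form a new sample as follows, independently for each $i$: with probability $q(X_i)$ draw
$X_i'$ from $Q$, and otherwise put $X_i'=X_i$. This rule does not involve $h$, and $q$ is independent of $X^{(n)}$.
Hence, given $q$ alone, the $X_i'$ are i.i.d.\ with law
$$(1-q)\,dP_0+(P_0q)\,dQ=dP_0.$$
The hypothesis on $\mG_n$ therefore applies also to the empirical process $\G_n'$ of the new sample.
Because $|\G_n'h|\le\sup_{g\in\mG_n}|\G_n'g|$ whenever $h\in\mG_n$, the variable $U=\G_n'h$ is $o_P(1)$,
and likewise $\G_nh=o_P(1)$.

Let $m$ and $s^2$ be the mean and variance of $U$ given $\Xi$. The conditional law of $h(X_i')$ is a mixture, with
weights $1-q(X_i)$ and $q(X_i)$, of two laws with means $h(X_i)$ and $c$. Since $P_0[q(h-c)]=0$, this gives
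\begin{equation}\label{eq:moments}
m=\G_nh-\G_n[qh]+c\,\G_nq,\qquad
s^2\ge\P_n\bigl[q(1-q)(h-c)^2\bigr]\ge\tfrac3{16}\,\P_n(h-c)^2.
\end{equation}

To see that $m$ and $s$ are small, repeat the resampling, independently given $\Xi$, to obtain a copy $\tilde U$ of
$U$. Then $U-\tilde U=o_P(1)$. Given $\Xi$, this difference is $n^{-1/2}$ times a sum of $n$ independent centred
variables bounded by $2$, so that $\E(U-\tilde U)^4\le3\cdot2^4$. Thus $(U-\tilde U)^2$ is uniformly integrable, and
$$\E(U-m)^2=\E s^2=\tfrac12\E(U-\tilde U)^2\to0.$$
It follows that $s=o_P(1)$ and $m=o_P(1)$.

The inequality in \eqref{eq:moments} now yields $\P_nh^2=o_P(1)$. Since $\G_nq=O_P(1)$, by Chebyshev's inequality
given $q$, the equality in \eqref{eq:moments} yields $\G_n[qh]=o_P(1)$. Finally
$\G_n[\varphi h]=4\G_n[qh]-2\G_nh$.
\end{proof}

The second lemma uses the continuity theorem of \cite{Curtiss}: if the moment generating functions of a sequence of
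laws on $\R$ converge to $e^{vt^2/2}$ for all $t$ in a neighbourhood of zero, then the laws converge weakly to $N(0,v)$.

\begin{lemma}[Normal limit]\label{lem:laplace}
Let $T_n$ and $V_n(t)$ be random variables, let $v\ge0$, and let $K_n=O_P(1)$ be functions of $D_n$. Suppose that,
for every $t\ne0$,
$$0\le V_n(t)\le K_n,\qquad V_n(t)=v+o_P(1),\qquad \E_ne^{tT_n-t^2V_n(t)/2}=1+o_P(1).$$
Then $T_n\mid D_n\weak N(0,v)$.
\end{lemma}

\begin{proof}
For every $t\neq0$ we have $\E_ne^{tT_n}\le e^{t^2K_n/2}(1+o_P(1))=O_P(1)$. By the Cauchy--Schwarz inequality,
$$\Bigl|\E_n\bigl[e^{tT_n}\bigl(e^{-t^2V_n(t)/2}-e^{-t^2v/2}\bigr)\bigr]\Bigr|^2
\le\E_ne^{2tT_n}\;\E_n\bigl(e^{-t^2V_n(t)/2}-e^{-t^2v/2}\bigr)^2=o_P(1),$$
as the mean of the last factor tends to zero by bounded convergence. Hence $\E_ne^{tT_n}\to e^{vt^2/2}$ in
probability. Any subsequence has a further subsequence along which, almost surely, this convergence holds at all
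rational $t$, and then at all real $t$ by convexity. Along this subsequence
$d_{BL}(\mL(T_n\mid D_n),N(0,v))\to0$ almost surely, by the continuity theorem. This proves convergence in
probability along the whole sequence.
\end{proof}

\end{document}
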